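\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf\LARGE Isospin and $CP$ Violation:\\[1ex] When Is the Weak Phase Determined?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf\large Abstract}\end{center}

This paper gives a necessary and sufficient condition for an isospin
analysis of $B$ decays to determine the weak phase, for generic hadronic
amplitudes and up to a finite ambiguity. In Part 1, I put such analyses in a
common form. Part 2 states the condition, which involves only ranks of
matrices of Clebsch--Gordan coefficients, and shows how it corrects the usual
counting of parameters. Part 3 contains the proof. In Part 4, I apply it to
$B^0\to n\pi$, with arbitrary penguin amplitudes and no resonance model. For
every $n\ge3$ the neutral modes determine $\alpha$ at any generic point of
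phase space. For $n=4$ the modes $\pi^+\pi^-\pi^+\pi^-$ and
$\pi^+\pi^-\pi^0\pi^0$ suffice. For $n=6$ the single mode
$2(\pi^+\pi^-)2\pi^0$ suffices, and no single mode with fewer pions does so at
a generic point. These are statements about what ideal data determine. I make
no estimate of the precision that experiments can reach.

\section{Part 1: Preliminaries: Observables, Symmetry Relations, Rephasing}

A time-dependent $CP$ asymmetry measures a CKM angle directly when the decay
amplitude has a single weak phase. In $b\to u\bar ud$ decays the penguin
amplitude brings in a second one. Quinn's lectures \cite{quinn} explain how
the isospin triangles of Gronau and London \cite{gl} remove it in
$B\to\pi\pi$. They also point out that each new set of final states needs a
method of its own, and they concentrate on two-body and quasi-two-body
channels.

The subject has continued to develop case by case. There is a pentagon
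construction for $\rho\pi$ \cite{lnqs}, and there are rigid polygons for
flavor SU(3) \cite{dighe}. Multibody states are treated through resonance
models \cite{sq,lil}, which raise questions of their own, such as finite-width
effects in $\rho\rho$ \cite{flnq} and sign conventions in $\rho\pi$
\cite{zlebcik}. Ref.~\cite{cddn} reviews the determinations of $\alpha$.
Reparametrization invariance \cite{bs} shows that no weak phase can be
extracted without some hadronic input, such as the absence of QCD penguins from
the $\Delta I=3/2$ amplitudes. It does not say whether a given list of
measurements is enough. As far as I know, that question has been answered only
by explicit constructions, by numerical fits, or by comparing the numbers of
observables and parameters. My aim is to answer it in general.

\subsection{What Is Measured}

Let $A$ be the amplitude for $B^0\to f$, and let $\tilde A$ be $q/p$ times the
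amplitude for $\bar B^0\to f$. Neglecting the width difference and $CP$
violation in mixing, the tagged rates are proportional to
\begin{equation}
e^{-\Gamma t}\Big\{|A|^2+|\tilde A|^2\pm\big[(|A|^2-|\tilde A|^2)\cos\Delta Mt
-2\,{\rm Im}(A^*\tilde A)\sin\Delta Mt\big]\Big\}.
\end{equation}
They fix the pair $(A,\tilde A)$ up to a common phase and the sign of
${\rm Re}(A^*\tilde A)$. Here $f$ need not be a $CP$ eigenstate. It can be a
multibody state with definite momenta.

In general I take a finite set of amplitudes ${\cal A}_e$, divided into
disjoint {\em groups}. The data fix the products ${\cal A}_e{\cal A}_{e'}^*$
within each group, generically up to finitely many choices. They give no
direct information on the phases between groups. A rate for a specified $B$
flavor is a group with one member, and a time-dependent measurement is a group
with two. An angular analysis gives a larger group.

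\subsection{What the Symmetry Provides}

I assume that the amplitudes can be written as
\begin{equation}
{\cal A}_e=e^{i\theta J_e}v_e ,\qquad v\in V. \label{model}
\end{equation}
Here $\theta$ is the weak phase and the $J_e$ are integers. The complex linear
space $V$ does not depend on $\theta$, and $v$ is an arbitrary vector in it.
Amplitudes that vanish on all of $V$ are dropped.

Every isospin analysis for $\alpha$ has this form. The $B$ amplitudes obey
linear relations, and so do the $\bar B$ amplitudes. Their $\Delta I=1/2$
parts contain two weak phases and are unrelated to each other. Their
$\Delta I=3/2$ parts differ by the factor $e^{2i\alpha}$. So $\theta=2\alpha$,
with $J=0$ for the $B$ amplitudes and $J=1$ for the $\bar B$ amplitudes. I
work with exact isospin and neglect electroweak penguins.

I call $\theta$ {\em determined} if, for all $v$ outside a set of measure
zero, only finitely many values of $\theta$ modulo $2\pi$ fit the data. I call
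it {\em undetermined} if, for all $v$ outside such a set, a whole interval of
values fits. In the second case the data may still give bounds.

\section{Part 2: A Criterion for Any Set of Final States}

\subsection{Ranks and Gradings}

For a set $F$ of groups, let $V_F$ be the projection of $V$ on the amplitudes
in $F$, and let $\rho(F)=\dim V_F$. This is the rank of a matrix of
Clebsch--Gordan coefficients. At fixed $\theta$ the data in $F$ depend on at
most $2\rho(F)-1$ real parameters, since an overall phase drops out.

I call $F$ {\em graded} if there are rational numbers $\psi_e$, one for each
amplitude in $F$, such that
\begin{equation}
\psi V_F\subset V_F,\qquad \psi_e-J_e\ \mbox{is constant on each group}.
\label{graded}
\end{equation}
Here $\psi$ acts by multiplying $v_e$ by $\psi_e$. In a graded set, a change of
$\theta$ can be undone by rephasing the $v_e$.

This is easy to check. Write $V_F$ as the finest possible direct sum over
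disjoint sets of amplitudes, and call these sets clusters. The first condition
in (\ref{graded}) says that $\psi$ is constant on each cluster. Now walk among
the amplitudes. A step within a cluster scores zero, and a step from $e$ to
$e'$ within a group scores $J_{e'}-J_e$. Then $F$ is graded exactly when every
closed walk has total score zero.

\subsection{The Criterion}

\noindent{\bf Theorem.} {\em
(i) At fixed $\theta$, the number of independent observables is
\begin{equation}
D=\min\ \sum_i\big[\,2\rho(F_i)-1\,\big], \label{count}
\end{equation}
where the minimum is over all partitions $\{F_i\}$ of the set of groups. Among
the minimizing partitions there is a unique finest one. Call its parts the
blocks.

(ii) If at least one block is not graded, $\theta$ is determined. If every
block is graded, $\theta$ is undetermined.}

\medskip
The new statement is (ii). Formula (\ref{count}) is known in mathematics. For
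groups with one member it is the dimension of the amoeba of a linear space
\cite{depry}, and it descends from the theory of rigid frameworks in the plane
\cite{ly}; see also Refs.~\cite{bernstein,adt}. Those results do not include
an unknown angle common to many measurements. The closest work I know on such
angles is Ref.~\cite{angles}, which treats frameworks constrained by angles
alone. My proof yields (i) along the way.

The content of (ii) is that a shift of $\theta$ can hide in only one way, as a
constant rephasing within each block. One might have expected more complicated
flat directions, along which the rephasings depend on the hadronic amplitudes.
Inside a block these never occur.

\subsection{Some Sample Channels}

Take the Gronau--London data: the time-dependent $\pi^+\pi^-$ measurement, and
the four rates for $\pi^0\pi^0$ and $\pi^\pm\pi^0$. Here $\dim V=3$, so the
partition with one part gives 5. The $\pi^+\pi^-$ group has rank 2, and any
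larger set containing it has rank 3. The four rates together also have rank 3.
Every other partition therefore gives at least 6, and there is one block. The
two triangles share a side, so they form one cluster. The step from $A_{+-}$
to $\tilde A_{+-}$ then closes a walk of score 1, and $\alpha$ is determined.

Now that the mixing-induced asymmetry in $\pi^0\pi^0$ has been measured
\cite{belle}, one can also use the two neutral modes alone. The two possible
partitions give 5 and 6, and the same conclusion follows.

For a case where counting misleads, take full angular analyses of
$B^0(t)\to\rho^+\rho^-$ and $B^\pm\to\rho^\pm\rho^0$, with narrow $\rho$
mesons. There are $11+5+5=21$ observables. Since $\dim V=9$, there are 18
parameters including $\alpha$. However, the minimum in (\ref{count}) is
$11+5=16$. One block is the neutral mode and the other contains the two
charged modes. Both are graded, so $\alpha$ is undetermined.

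\section{Part 3: Tools for the Proof}

The proof uses standard facts about dimensions of complex algebraic varieties.
Closures are Zariski closures, and ``general'' means outside a proper
subvariety. The strategy of tracing a loss of dimension to the action of a
torus is due to Draisma, Rau and Yuen \cite{dry}. I combine it with
degenerations of the linear space $V$, as used in tropical geometry.

\subsection{The Variety of Data}

Replace $v$ and $v^*$ by independent vectors $a\in V$ and $b\in\bar V$, all of
whose coordinates are nonzero. For a set $F$ of groups, let $Y_F$ be the
closure of the set of arrays
\begin{equation}
y_{ee'}=a_eb_{e'},\qquad e,e'\ \mbox{in the same group of }F,
\end{equation}
taken among arrays with nonzero entries. It is irreducible, and
$\dim Y_F\le2\rho(F)-1$. The physical points $(a,b)=(v,v^*)$ are Zariski
dense, so $\dim Y_F$ is the number of independent real observables in $F$.

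For an integer vector $\nu$, write $t^\nu$ for multiplication of coordinate
$e$ by $t^{\nu_e}$. A space $S$ of rational vectors generates a torus $T_S$ of
such multiplications. Changing $\theta$ acts on the data by the
{\em rotation} $(a,b)\to(t^Ja,t^{-J}b)$.

I say that $F$ {\em splits} if it is a disjoint union of nonempty sets $F'$ and
$F''$ with $Y_F=Y_{F'}\times Y_{F''}$.

\subsection{Degenerating a Linear Space}

Let $W\subset\mathbb C^N$ be a linear space, and let $X\ne\emptyset$ be the
set of its points with all coordinates nonzero. For a torus $H$ of diagonal
multiplications, put
\begin{equation}
f(H)=\dim X+\dim H-\dim\overline{HX}. \label{fiber}
\end{equation}
This is the dimension of $X\cap Hx$ for general $x\in X$.

For an integer vector $\nu$, let $W_\nu=\lim_{t\to0}t^{-\nu}W$, and let $X_\nu$
be the set of its points with all coordinates nonzero. The space $W_\nu$ is a
direct sum over the level sets of $\nu$, so it is invariant under $t^\nu$. Its
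summand on the set where $\nu$ is largest is the projection of $W$ on that
set.

\medskip
\noindent{\bf Lemma.} {\em Let $H'\subset H$ be tori with $f(H')<f(H)$. Then
there is an integer vector $\nu$, with $t^\nu$ a one-parameter subgroup of $H$
but not of $H'$, such that $\overline{HX}=\overline{HX_\nu}$.}

\medskip
To prove this, take a general $x\in X$. The set $X\cap Hx$ contains an
irreducible curve on which some Laurent monomial, equal to 1 on $H'$, is not
constant. This monomial has a pole on the smooth completion of the curve. In a
local parameter $t$ at the pole, the curve is
\begin{equation}
x(t)=t^\nu\big(x_0+O(t)\big),
\end{equation}
where $x_0$ has nonzero coordinates. Because of the pole, $t^\nu$ is not a
subgroup of $H'$. Every monomial equal to 1 on $H$ is constant on the curve,
so $t^\nu$ is a subgroup of $H$ and $x_0\in Hx$. Also
$x_0=\lim t^{-\nu}x(t)$ lies in $W_\nu$. Hence $x\in HX_\nu$.

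There are only countably many $\nu$, and an irreducible complex variety is not
a countable union of proper subvarieties. So $X\subset\overline{HX_\nu}$ for
one of these $\nu$. Conversely, each point of $X_\nu$ is a limit of points of
$t^{-\nu}X\subset HX$. This proves the lemma.

\subsection{Sets That Do Not Split}

\noindent{\bf Proposition.} {\em If $F$ does not split, then
$\dim Y_F=2\rho(F)-1$. If in addition $Y_F$ is invariant under the rotation,
then $F$ is graded.}

\medskip
In this subsection I drop the label $F$. Let $X$ be the set of points of $V$
with all coordinates nonzero, and let $\bar X$ be its complex conjugate. Let
$S_0$ be the space of rational vectors that are constant on each group.

I prove both statements together. For the first, put $S=S_0$ and $\epsilon=0$.
For the second, put $S=S_0+\mathbb QJ$ and $\epsilon=1$. (If $J\in S_0$, then
$\psi=0$ is a grading and there is nothing to prove.)

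Let $Z$ be the set of all pairs $(a,b)$ with nonzero coordinates whose array
lies in $Y$. It is the closure of the set of pairs $(ha,h^{-1}b)$ with
$h\in T_{S_0}$, $a\in X$ and $b\in\bar X$. Thus $\dim Z=\dim Y+\dim S_0$. In
both cases $Z$ is invariant under $(t^\nu,t^{-\nu})$ for all $\nu\in S$.
Define
\begin{equation}
R=\{\nu\in S:\ Z\mbox{ is invariant under }a\to t^\nu a\},\qquad
R_0=R\cap S_0 .
\end{equation}
These are linear spaces containing the constant vectors. For $\nu\in R$, the
set $Z$ is invariant under $b\to t^\nu b$ as well. Write $f_R$ for the number
(\ref{fiber}) computed for $X$ and $T_R$.

\medskip
{\em Step 1.} Let $H$ be the torus acting on $(a,b)$ that is generated by the
pairs $(\nu,\nu')\in S\times S$ with $\nu+\nu'\in R$. It has dimension
$\dim S+\dim R$, and the closure of $H(X\times\bar X)$ is $Z$. It contains
$H'=T_R\times T_R$.

Suppose that $f(H')<f(H)$ for the linear space $V\oplus\bar V$. The lemma gives
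a pair $(\nu,\nu')$ with $\nu\in S$ and $\nu\notin R$, such that $Z$ is the
closure of $H(X_\nu\times\bar X_{\nu'})$. But $X_\nu$ is invariant under
$t^\nu$. So $Z$ is invariant under $a\to t^\nu a$, which means $\nu\in R$.
This is a contradiction. Hence $f(H)=f(H')=2f_R$, that is,
\begin{equation}
2f_R=2\rho-\dim Y+\dim R+\epsilon . \label{step1}
\end{equation}

{\em Step 2.} I claim that $f(T_{R_0})=1$ for $X$. Otherwise, apply the lemma
to $V$, with $H=T_{R_0}$ and $H'$ the scalars. It gives a nonconstant
$\nu\in R_0$ with $\overline{T_{R_0}X}=\overline{T_{R_0}X_\nu}$. The complex
conjugate equation holds with the same $\nu$. Since $Z$ is invariant under
$T_{R_0}\times T_{R_0}$, the variety $Y$ is the closure of the $T_{R_0}$-orbit
of the arrays coming from $X_\nu\times\bar X_\nu$.

Let $G$ be the set of groups on which $\nu$ is largest. It is a proper subset
of $F$. We have $V_\nu=V_G\oplus V'$, with $V'$ supported outside $G$. So the
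arrays coming from $X_\nu\times\bar X_\nu$ have a closure of the form
$Y_G\times Y'$. Now $Y_G$ is itself invariant under $T_{R_0}$, because it is
the closure of a projection of $Y$. Therefore
\begin{equation}
Y=Y_G\times\overline{T_{R_0}Y'} .
\end{equation}
The second factor must be $Y_{F\setminus G}$, so $F$ splits. This
contradiction proves the claim.

\medskip
{\em Step 3.} By (\ref{fiber}) and Step 2,
\begin{equation}
f_R\le1+\dim R-\dim R_0\le1+\epsilon. \label{step3}
\end{equation}
For $\epsilon=0$, Eqs.~(\ref{step1}) and (\ref{step3}) give
$\dim Y\ge2\rho-2+\dim R\ge2\rho-1$. This is the first statement.

For $\epsilon=1$, Eq.~(\ref{step1}) now reads $2f_R=2+\dim R\ge3$. Together
with (\ref{step3}) this forces $f_R=2$, $\dim R=2$ and $R\ne R_0$. Since
$f_R=\dim T_R$, Eq.~(\ref{fiber}) shows that $V$ is invariant under $T_R$.
Since $R\ne R_0$, the space $R$ contains a vector $\psi$ with
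$\psi-J\in S_0$. This vector satisfies (\ref{graded}), and the proposition is
proved.

\subsection{Completing the Proof}

Let $Y$ now be the variety for the set of all groups. Split this set
repeatedly until no part splits. Then $Y=\prod_iY_{F_i}$, and the proposition
gives $\dim Y=\sum_i[2\rho(F_i)-1]$.

For any other partition, $Y$ is contained in the corresponding product, so
$\dim Y$ is at most the sum in (\ref{count}). If equality holds, $Y$ equals
that product, since both are irreducible. A projection of a product is again a
product, so each $F_i$ then lies inside one part of the other partition. This
proves (i), and shows that the $F_i$ are the blocks.

If a block is graded, the rotation acts on its data in the same way as
$(t^\psi,t^{-\psi})$, which preserves $V_F\times\bar V_F$. With the
proposition, it follows that $Y$ is invariant under the rotation if and only
if every block is graded.

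Suppose that $Y$ is invariant. At a general $v$, the real map from $v$ to the
data has rank $D$, and its value $y$ is a smooth point of $Y$. Its image
therefore covers a neighborhood of $y$ among the Hermitian arrays in $Y$. A
small change of $\theta$ stays in this neighborhood, so it can be undone by a
change of $v$. Thus $\theta$ is undetermined.

Suppose that $Y$ is not invariant. The points whose entire rotation orbit lies
in $Y$ form a subvariety $Y^0$ of dimension less than $D$. Any other orbit
meets $Y$ in finitely many points. The measured numbers coming from $Y^0$ form
a set of dimension less than $D$, while those coming from the model at the
true $\theta$ form a set of dimension $D$. So for general $v$, none of the
finitely many arrays compatible with the data lies in $Y^0$. Each of them
allows only finitely many values of $\theta$. This proves (ii).

\section{Part 4: Decays to Any Number of Pions}

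I now turn to $B^0\to n\pi$. Fix generic pion momenta
$\mathbf p=(\mathbf p_1,\dots,\mathbf p_n)$ in the $B$ rest frame. A
{\em charge state} is a list $c=(c_1,\dots,c_n)$ with $c_i\in\{+1,0,-1\}$ and
$\sum c_i=0$. A {\em mode} consists of all charge states with a given number
$k$ of neutral pions. The data are the tagged time-dependent rates for each
charge state in the chosen modes, at $\mathbf p$ and at $-\mathbf p$. Nothing
is assumed about how the amplitudes depend on the momenta.

\medskip
\noindent{\bf Results.} {\em With these data:
\begin{enumerate}
\item[(a)] For every $n\ge3$, the set of all modes determines $\alpha$.
\item[(b)] For $n=4$, the modes $\pi^+\pi^-\pi^+\pi^-$ and
$\pi^+\pi^-\pi^0\pi^0$ determine $\alpha$.
\item[(c)] For $n=6$, the mode $2(\pi^+\pi^-)2\pi^0$ alone determines
$\alpha$.
\item[(d)] For $n\le5$, any single mode leaves $\alpha$ undetermined.
\end{enumerate}}

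\subsection{The Isospin Relations}

Regard an amplitude as a function of $c$, with the phase convention
$\pi^\pm=(\pi^1\pm i\pi^2)/\sqrt2$. Let $L_I$ be the space of functions of
total isospin $I$, and let $d_I(n)$ be its dimension. Under $c\to-c$, the
space $L_I$ has parity $(-1)^{n+I}$. The amplitudes lie in
$L=L_0\oplus L_1\oplus L_2$, and the penguin contributes only to
$L_P=L_0\oplus L_1$.

The $CP$ operation reverses both charges and momenta. Reversing the charges
acts on $L_2$ as a fixed sign, which I absorb in $\theta$. Writing $A_\pm$ and
$\tilde A_\pm$ for the amplitudes at $\pm\mathbf p$, with the weak phase
removed as in (\ref{model}), we have for $n\ge4$
\begin{equation}
V=\{A_\pm,\tilde A_\pm\in L:\ \tilde A_+-A_-\in L_P,\ \ \tilde A_--A_+\in L_P\}.
\label{Vn}
\end{equation}
The groups are the pairs $\{A_s(c),\tilde A_s(c)\}$, labelled by $(s,c)$. For
$n=3$ a rotation takes $\mathbf p$ to $-\mathbf p$, and the label $s$ is
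absent.

For a set $U$ of charge states, let $r_1(U)$ and $r_2(U)$ be the dimensions of
the projections of $L_P$ and $L$ on $U$. Let $M$ be the set of measured
states, and write $r_j=r_j(M)$. Projected on $M$, the space $V$ has dimension
$2(r_1+r_2)$ for $n\ge4$, and $r_1+r_2$ for $n=3$.

Some simple functions will be useful. Let $\delta_{ij}$ be 1 if $c_i+c_j=0$
and 0 otherwise. It is an isoscalar. Let $z_i$ be 1 if $c_i=0$ and 0
otherwise. It is an isovector. Multiplication by $c_i$ is an isovector
operator, so it maps $L_P$ into $L$.

Given $c$, pair each $+$ with a $-$, and pair the zeros with each other. The
product of the corresponding $\delta$'s, times one $z$ if $n$ is odd, is a
function $x\in L_P$ with $x(c)\ne0$. If $c'\ne c$, choose $i$ with
$c_i\ne c'_i$. Comparing $x$ with $c_ix$ shows that the coordinates $c$ and
$c'$ are not proportional on $L$. Hence
\begin{equation}
r_1(\{c\})=1,\qquad r_2(U)\ge2\ \mbox{ if }\ |U|\ge2. \label{simple}
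\end{equation}

\subsection{A Sufficient Test}

Let $\Pi$ be the orthogonal projector, on the space of functions on $M$, whose
range is the projection of $L$. Put $\kappa=2+2r_1/r_2$. I claim that
$\alpha$ is determined whenever
\begin{equation}
\kappa\le\tfrac72\qquad\mbox{and}\qquad\kappa\,\Pi_{cc}\le3\ \mbox{ for all }c\in M .
\label{test}
\end{equation}

The submatrix of $\Pi$ on $U$ has rank $r_2(U)$ and eigenvalues at most 1, so
its trace is at most $r_2(U)$. Therefore every nonempty $U\subset M$ satisfies
\begin{equation}
4r_2(U)-1\ \ge\ \kappa\sum_{c\in U}\Pi_{cc}. \label{star}
\end{equation}
For $|U|=1$ this is the second condition in (\ref{test}). For $|U|\ge2$ it
follows from (\ref{simple}), since $4r-1\ge\frac72r$ when $r\ge2$.

Now let $n\ge4$, and suppose that all blocks are graded. The exchange
$s\to-s$ preserves (\ref{Vn}), so it permutes the blocks. A block $F$ is
therefore either disjoint from its image or equal to it. Let $U$ be the set of
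charge states that occur in $F$.

In the first case, each $c\in U$ occurs once in $F$. The vectors with
$A_+=\tilde A_-$ and $A_-=\tilde A_+$ show that $\rho(F)\ge2r_2(U)$.

In the second case, each $c\in U$ occurs twice. The grading equals some
$\varphi_s(c)$ on $A_s(c)$, and $\varphi_s(c)+1$ on $\tilde A_s(c)$. Take any
$x\in L$, and apply the grading to the vector with $A_+=\tilde A_-=x$ and
$A_-=\tilde A_+=0$. This shows that $(\varphi_-+1-\varphi_+)x$ lies in the
projection of $L_P$ on $U$. Exchanging the signs shows the same for
$(\varphi_++1-\varphi_-)x$. The sum of the two is $2x$. Hence
$r_1(U)=r_2(U)$, and $\rho(F)=4r_2(U)$.

In both cases, (\ref{star}) gives
$2\rho(F)-1\ge\kappa\sum_{(s,c)\in F}\Pi_{cc}$. Summing over the blocks, and
using ${\rm tr}\,\Pi=r_2$, we find
\begin{equation}
D\ \ge\ 2\kappa r_2=4(r_1+r_2)=2\dim V .
\end{equation}
This contradicts $D\le2\dim V-1$. So some block is not graded, and $\alpha$ is
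determined.

For $n=3$, applying the grading to $A=\tilde A=x$ gives $r_1(U)=r_2(U)$
directly, so $\rho(F)=2r_2(U)$. Then $D\ge\kappa r_2=2\dim V$, which is the
same contradiction.

\subsection{All Modes}

For (a), we have $r_1=d_0+d_1$ and $r_2=r_1+d_2$. Adding one pion gives
\begin{equation}
\begin{gathered}
d_0(n)=d_1(n-1),\qquad d_1(n)=(d_0+d_1+d_2)(n-1),\\
d_2(n)=(d_1+d_2+d_3)(n-1).
\end{gathered}
\label{rec}
\end{equation}
It follows that
\begin{equation}
(2d_2-d_0-d_1)(n)=(d_2+2d_3-d_0)(n-1)\ge0 ,
\end{equation}
because $d_2(n-1)\ge d_1(n-2)=d_0(n-1)$. Hence $r_1/r_2\le2/3$ and
$\kappa\le10/3$. It remains to show that $\Pi_{cc}\le9/10$.

Consider an isospin rotation by an angle $\vartheta$ about the second axis,
and put $\xi=\cos\vartheta$ and $u=(1+\xi)/2$. Its expectation value in the
state $c$ is
\begin{equation}
u^{n-k}\xi^k=\sum_Ip_I\,P_I(\xi), \label{legendre}
\end{equation}
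where $P_I$ is a Legendre polynomial and $p_I$ is the probability that $c$ has
isospin $I$. Therefore
\begin{equation}
\Pi_{cc}=p_0+p_1+p_2=\int_{-1}^1K(\xi)\,u^{n-k}\xi^k\,d\xi,\qquad
K=\tfrac14(15\xi^2+6\xi-3).
\end{equation}

For $k=n$ the integral is $3/(n+2)$ if $n$ is odd, and
$(6n+3)/[(n+1)(n+3)]$ if $n$ is even. Both are less than $6/7$ for $n\ge3$.

Now let $k<n$. On $[0,1]$ we have $\xi\le u^2$ and
$K\le\frac92\xi^2\le\frac92u^4$, so this interval contributes at most
$9/(n+k+5)$. On $[-1,0]$ we have $|K|\le\frac32$. The other factor is bounded
there by $u^2|\xi|$ if $k\ge1$, and by $u^4$ if $k=0$. So this interval
contributes at most $1/32$. Thus for $n+k\ge6$,
\begin{equation}
\Pi_{cc}\le\tfrac9{11}+\tfrac1{32}<\tfrac9{10}.
\end{equation}
The only remaining cases are $(n,k)=(3,1)$ and $(4,0)$, where the integral is
$9/10$ and $31/35$ respectively. This proves (a).

\subsection{Four Pions}

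For $n=4$, the dimensions $d_0,\dots,d_4$ are $3,6,6,3,1$. In (b) we omit only
the state with four neutral pions. That state does not lie in $L$, since its
probability of $I\le2$ is less than 1. So the projection of $L$ on the other
18 states is one-to-one. This gives $r_1=9$, $r_2=15$ and $\kappa=16/5$.

The functions in $L_3$ are odd under $c\to-c$, so they vanish on the omitted
state. They therefore supply all three relations among the 18 amplitudes, and
$\Pi_{cc}=1-p_3$. From (\ref{legendre}), $p_3=1/10$ for $k=0$ and $p_3=1/5$
for $k=2$. So (\ref{test}) holds, which proves (b).

These two modes are the final states of $\rho^0\rho^0$ and $\rho^+\rho^-$. The
argument allows any $\rho$ line shape, any $I=1$ admixture, and any
interference with $a_1\pi$ or nonresonant amplitudes.

\subsection{A Single Mode}

Let $M$ be one mode, containing $w$ states. Permutations of the pions act
transitively on $M$ and preserve $L$, so $\Pi_{cc}=r_2/w$. I will use the
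isoscalar
\begin{equation}
\Phi=\delta_{13}\delta_{24}+\delta_{14}\delta_{23}-\delta_{12}\delta_{34}.
\end{equation}
Among states of four charged pions, it is nonzero only on $(+,+,-,-)$ and
$(-,-,+,+)$.

For (c), $w=90$. The functions that are even under $c\to-c$ form a space of
dimension 45. The function $\Phi z_5z_6$ lies in $L$, and on this mode it is
supported on a single pair $\pm c$. Its permutations therefore span the whole
even space. The odd functions in $L$ come only from $L_1$. Let $o$ be the
dimension of their projection on $M$. From (\ref{rec}), $d_0(6)=15$ and
$d_1(6)=36$, so
\begin{equation}
r_1\le15+o,\qquad r_2=45+o,\qquad o\le36 .
\end{equation}
Then $\kappa\le2+2\cdot\frac{51}{81}<\frac72$, and
$\kappa\Pi_{cc}=2(r_1+r_2)/90\le\frac{264}{90}<3$. This proves (c).

For (d) I use the other direction of the theorem. For $n=2$ there is one
group, its two amplitudes are independent, and it is graded. For $n\ge3$,
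suppose that
\begin{equation}
r_1+r_2>\tfrac32w . \label{sparse}
\end{equation}
By symmetry, the orthogonal projector on $V$ has the same trace
$(r_1+r_2)/w$ on every group. So $\rho(F)>\frac32|F|$, and hence
$2\rho(F)-1\ge3|F|$, for every nonempty set $F$ of groups. By (\ref{simple}),
a single group has $\rho=2$. The partition into single groups therefore
minimizes (\ref{count}). Each single group is graded, with $\psi=J$, so
$\alpha$ is undetermined.

It remains to check (\ref{sparse}) for $n=3,4,5$. It is clear for $k=n$, where
$w=r_1=r_2=1$. For each of the other modes, the table gives a function in
$L_P$ whose restriction to the mode is supported on one pair $\pm c$. In the
last line, $D_{ij,kl}=\delta_{ij}\delta_{kl}z_m$, where $m$ is the fifth
index.

\begin{center}
\begin{tabular}{cl}
$(n,k)$ & function in $L_P$\\[1ex]
$(3,1)$ & $\delta_{12}z_3$\\
$(4,0)$ & $\Phi$\\
$(4,2)$ & $c_1\delta_{12}\delta_{34}$\\
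$(5,1)$ & $\Phi z_5$\\
$(5,3)$ & $D_{12,34}-D_{34,15}+D_{15,23}-D_{23,45}+D_{45,12}$
\end{tabular}
\end{center}

The permutations of this function span all functions of one parity under
$c\to-c$. Multiplying by $c_1$ and permuting gives all functions of the other
parity, within $L$. Hence $r_2=w$.

The space $L_P$ also contains a nonzero function of the other parity. For
$n=3$ it is the antisymmetric isoscalar of three pions, and for $n=5$ it is
that function times $\delta_{45}$. For $(4,0)$ it is $c_1\Phi$, and for
$(4,2)$ it is $\delta_{12}\delta_{34}$. So $r_1\ge w/2+1$, and (\ref{sparse})
holds. This proves (d).

\subsection{Some Closing Remarks}

Whether a proposed isospin analysis determines $\alpha$ can now be decided
from ranks of Clebsch--Gordan matrices, before any fit is made. The proof used
only the form (\ref{model}), so the criterion applies equally to other
symmetries and other weak phases that can be put in that form.

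Several limitations should be kept in mind. The theorem does not count the
discrete ambiguities. In Part 4 the solution $\pi/2-\alpha$ is always present,
through $(A,\tilde A)\to(A^*,-\tilde A^*)$. For $n\ge4$, reversing the sign of
all amplitudes at $-\mathbf p$ also gives $\alpha+\pi/2$. Statement (d)
concerns one generic point of phase space. It does not exclude methods that
add a model linking different points, such as that of Ref.~\cite{sq}.

Rates that are only $CP$-averaged, or are summed over a finite bin, are not
groups in my sense. Amplitudes dominated by a few resonances may also lie
close to the exceptional set, where the sensitivity to $\alpha$ is poor.
Finally, electroweak penguins and isospin breaking \cite{gz} must be corrected
for here, as in the two-body case. Turning the multipion results into
measurements will require a study of these effects and of the statistical
precision.

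\end{document}
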